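\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\XX}{\mathcal X}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\tP}{\tilde P}
\newcommand{\ang}{{\not\negmedspace\nabla}}

\begin{document}

\title[The Strauss conjecture in all dimensions]{The Strauss conjecture on rotating black hole backgrounds in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

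\begin{abstract}
We prove small data global existence above the Strauss exponent for semilinear wave equations on slowly rotating Myers--Perry black holes, the analogs of the Kerr space-times, in every space dimension $n\ge3$. No symmetry is imposed on the data. Earlier results on such backgrounds were confined to $n=3,4$. The key estimate is a weighted Strichartz estimate that requires only one vector field to fall on the nonlinearity. It is deduced from a localized energy estimate with an arbitrarily small loss of derivatives, which we also prove.
\end{abstract}

\maketitle

\section{Introduction}

This article establishes the existence part of the Strauss conjecture for slowly rotating black holes in space dimensions $n\ge3$. The backgrounds are the Myers--Perry space-times \cite{MP}. They are the Kerr space-times when $n=3$ and the Schwarzschild--Tangherlini space-times when there is no rotation. As on Minkowski space, we reach the positive root $p_c$ of
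\[
(n-1)p^2-(n+1)p-2=0 .
\]

The Cauchy problem under consideration is
\begin{equation}\label{nlw}
\Box_g u=F_p(u),\qquad u|_{t=0}=u_0,\qquad \pa_tu|_{t=0}=u_1,
\end{equation}
where the slices of constant $t$ are space-like and cross the event horizon. We assume that $F_p\in C^k(\R)$ and
\begin{equation}\label{key}
|\pa_u^iF_p(u)|\les|u|^{p-i},\qquad 0\le i\le k,
\end{equation}
for some integer $k$ with
\begin{equation}\label{smooth}
1\le k\le p,\qquad \frac n2-\frac2{p-1}<k+\frac12 .
\end{equation}
One may take $k=1$ whenever $(n-3)(p-1)<4$. This covers all powers from $p_c$ to beyond the conformal and energy critical ones. The nonlinearities $\pm|u|^p$ and $\pm|u|^{p-1}u$ are admissible for every $p>p_c$ if $n\le6$. If $n\ge7$, they are admissible at least for $p<1+\frac4{n-3}$ and for $p>\frac n2$. A smoothness restriction of this kind on energy supercritical powers is also present in the known results on high dimensional Minkowski space; see \cite{SW}.

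On Minkowski space, John \cite{John} found the threshold $1+\sqrt2$ for $n=3$, and Strauss \cite{Strauss} conjectured its value in general. Global existence was proved by Glassey \cite{Glassey} for $n=2$, by Zhou \cite{Zhou} for $n=4$, and by Lindblad and Sogge \cite{LS} for $n\le8$. Georgiev, Lindblad and Sogge \cite{GLS} and Tataru \cite{Tataru} treated $p_c<p\le1+\frac4{n-1}$ for all $n$. Blow-up below $p_c$ in high dimensions is due to Sideris \cite{Sideris}.

With nontrivial geometry, the theory has stopped at $n=4$. See \cite{HMSSZ} for exterior domains and \cite{SoWa,WaYu} for asymptotically Euclidean manifolds. Lindblad, Metcalfe, Sogge, Tohaneanu and Wang \cite{LMSTW} proved global existence for $p>1+\sqrt2$ on Kerr backgrounds with small angular momentum. Metcalfe and Wang \cite{MW} extended this, for $n=3,4$ and without compact support of the data, to asymptotically flat space-times with a localized energy estimate. Their examples include the slowly rotating $(1+4)$-dimensional Myers--Perry metrics, and they note that \cite{DRS} essentially gives the estimate for all subextremal Kerr metrics. These arguments apply two vector fields to $F_p(u)$ and use estimates that require $p\ge2$, whereas $p_c<2$ for $n\ge5$. For blow-up results on black holes, see \cite{LZ,LW}.

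We remove the restriction on the dimension.

\begin{thm}\label{meta}
Let $n\ge3$ and $p>p_c$, and assume \eqref{key} and \eqref{smooth}. On a $(1+n)$-dimensional Myers--Perry space-time whose angular momenta are sufficiently small, \eqref{nlw} has a global solution for all sufficiently small smooth data supported in a given compact set.
\end{thm}

The smallness of the angular momenta, relative to the mass, depends only on $n$. The precise statement is Theorem \ref{main}. It holds on every stationary space-time with the two properties (H1), (H2) of Section \ref{sec-le}. For instance, it applies to $-dt^2+\mathfrak g$ when $\mathfrak g$ is a nontrapping metric on $\R^n$ that differs from the Euclidean one by a symbol of order $-3$, where (H2) follows from \cite{MST}. To our knowledge, this case is also new for $n\ge5$. When $n=3$, we recover the existence theorem of \cite{LMSTW} with $C^1$ instead of $C^2$ nonlinearities, and with data in $H^\nu\times H^{\nu-1}$, $\nu>3/2$, instead of $H^3\times H^2$. We do not treat large angular momenta, data without compact support, or the supercritical powers excluded by \eqref{smooth} when $n\ge7$.

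The proof does not extend the weighted estimate of \cite{GLS} to a curved metric. We commute once with the Klainerman vector fields, which is possible for every $p>1$, and bound the result by the Strichartz and localized energy estimates of \cite{MT} at the $\dot H^{1/2}$ level. The single vector field gives a gain of $t^{-1}$ in the error made by replacing $\Box_g$ with $\Box$. This suffices in all dimensions, because the estimate of \cite{GLS} puts a weight of order less than one on the source. At low frequencies we can therefore use the flat estimate. At high frequencies the error loses a derivative, and we interpolate against the vector field bound. The compact region, which contains the trapping, is handled by a localized energy estimate. Its small loss of derivatives is affordable because we work below the conformal Lebesgue exponent.

\subsection{Notation}
We write $\Box=-\pa_t^2+\sum\pa_i^2$, $\pa=(\pa_t,\nabla)$, $\Omega=(x_i\pa_j-x_j\pa_i)$, and
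\[
Y=\{1,\nabla,\Omega\},\qquad
\Gamma=\{1,\ \pa,\ \Omega,\ t\nabla+x\pa_t,\ t\pa_t+x\cdot\nabla\}.
\]
Both families contain the identity. Norms of $\Gamma u$ or $\pa^{\le k}u$ are summed over the family. Recall that $\la t-|x|\ra|\pa u|\les|\Gamma u|$. The class $S^m$ consists of the functions with $|\pa^\beta a|\les_\beta\la x\ra^{m-|\beta|}$ for all $\beta$. For a wave operator $P$, we let $P^{-1}G$ be the solution of $Pu=G$ that vanishes in the far past. Unlabeled mixed norms are in the order $t,x$.

\section{The Myers--Perry metric and localized energy estimates}\label{sec-le}

\subsection{The metric}
Let $A$ be a small real antisymmetric $n\times n$ matrix, whose eigenvalues give the rotation parameters. For $|x|\ge1/4$, define $r>0$ and $\omega\in\mathbb S^{n-1}$ by $x=(r+A)\omega$, and write $dx=J\,dr\,d\omega$. With the mass parameter scaled to $1$, the Kerr--Schild form of the metric \cite{MP} is
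\[
g_A=-dt^2+|dx|^2+\frac rJ\,(dt+\omega\cdot dx)^2 .
\]
In particular,
\begin{equation}\label{close}
g_A-g_0\in|A|\,S^{1-n}.
\end{equation}
The metric $g_0$ has its horizon at $r=1$ and its photon sphere at $r_p=(n/2)^{1/(n-2)}$. We set $\mu=r^{2-n}$ and $dr^*=dr/(1-\mu)$, with $r^*-r\to0$ at infinity if $n\ge4$.

The wave equation for $g_A$ separates \cite{FKK}. We derive the form of this fact that we need. Put $B=(r^2-A^2)^{1/2}$, $\vartheta=B^{-1}x\in\mathbb S^{n-1}$ and $D=r^{-1}\det B$. Choose axes so that $B^2$ is diagonal, with entries $b_i=r^2+\alpha_i$. Then
\[
|dx|^2=r^2|B^{-1}\vartheta|^2dr^2+|B\,d\vartheta|^2,\qquad J=Dr^2|B^{-1}\vartheta|^2 .
\]
In the coordinates $(t,r,\vartheta)$, the null vector $-\pa_t+\omega\cdot\nabla$ equals $\pa_r-\T$, where $\T(r)=\pa_t+(AB^{-2}\vartheta)\cdot\nabla_\vartheta$. The volume form of $g_A$ is the flat one, and $g_A^{-1}$ is the flat inverse metric minus $\frac rJ(\pa_r-\T)^{\otimes2}$. Hence, with $\Omega_{ij}$ acting on $\vartheta$,
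\begin{gather*}
J\Box_{g_A}=\pa_rD\pa_r+D\mathcal L-(\pa_r-\T)\,r\,(\pa_r-\T),\\
\mathcal L(r)=r^2\Big(\sum_{i<j}\frac{\Omega_{ij}^2}{b_ib_j}-\sum_i\frac{\vartheta_i^2}{b_i}\pa_t^2\Big).
\end{gather*}

The operators $\mathcal L(r)$ and $\T(r')$, for all $r,r'$, form a commuting family. For $\T$ this holds because the rotations involved commute with $A$. For $\mathcal L$ we may, by continuity, take the $\alpha_i$ distinct. Then $r^{-2}\mathcal L=\sum_iH_i/b_i$, where
\[
H_i=\sum_{j\ne i}\frac{\Omega_{ij}^2}{\alpha_j-\alpha_i}-\vartheta_i^2\pa_t^2
\]
are the well-known integrals of the Neumann system. They commute because $\Omega_{ij}$ commutes with $\vartheta_i^2+\vartheta_j^2$ and with $\Omega_{il}^2+\Omega_{jl}^2$.

Where $\Delta:=D-r>0$, an $r$-dependent time translation and rotation turns $\pa_r+r\Delta^{-1}\T$ into $\pa_r$. In these Boyer--Lindquist coordinates,
\begin{equation}\label{BL}
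J\Box_{g_A}=\pa_r\Delta\pa_r+W(r),\qquad W=D\mathcal L-rD\Delta^{-1}\T^2 .
\end{equation}

Fix a small $d=d(n)>0$, and let $I=(r_p-3d,r_p+3d)$. We make three changes of the Kerr--Schild coordinates. Each preserves $\pa_t$ and \eqref{close}.
\begin{itemize}
\item[(i)] We subtract a function of $|x|$ from $t$, keeping the slices space-like, so that $t$ is the static time of $g_0$ for $|x|\ge1+d$.
\item[(ii)] By a change of size $O(|A|)$ near the photon sphere, we make the polar coordinates agree on $I$ with the Boyer--Lindquist coordinates of $g_A$. From now on $r$ is the radial coordinate so obtained.
\item[(iii)] For large $r$, we use $r^*$ instead of $r$ as the Euclidean radius $|x|$.
\end{itemize}
We work on $\M=\R\times\{|x|\ge1/2\}$.

\subsection{Two properties of the background}
More generally, let $g$ be a smooth time-independent Lorentzian metric on $\M$ or on $\R^{1+n}$, with space-like slices of constant $t$. If there is a boundary, we assume that it is space-like and that future directed causal curves exit through it. Set $P=|g^{00}|^{-1}\Box_g$, and let $\iota=0$ if $n=3$ and $\iota=1$ if $n\ge4$. The later sections use only the following properties.

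\smallskip
\noindent{\bf(H1)} We have $g^{00}+1\in S^{-1}$ and $P=\Box+\sum a_Y^\beta(x)\,\pa_\beta Y$, where $a_Y^\beta\in S^{-\sigma}$ for every $\sigma<2+\iota$.

\smallskip
\noindent{\bf(H2)} For all $R,\ep>0$, all integers $0\le l\le n$, and all $G\in C_c^\infty$ supported in $|x|\le R$,
\[
\|P^{-1}G\|_{H^{l+1-\ep}_{t,x}(|x|\le R)}\les\|G\|_{H^l_{t,x}} .
\]

Sobolev spaces on $\M$ are defined by restriction, so functions need not vanish at the boundary.

\begin{prop}\label{prop-le}
If $|A|$ is small, depending on $n$, then $g_A$ satisfies {\rm(H1)} and {\rm(H2)}.
\end{prop}

Property (H1) follows from \eqref{close} and the formula, valid for large $r$,
\[
(1-\mu)\Box_{g_0}=\Box+(n-1)\Big(\frac{1-\mu}r-\frac1{r^*}\Big)\pa_{r^*}
+\Big(\frac{1-\mu}{r^2}-\frac1{(r^*)^2}\Big)\sum_{i<j}\Omega_{ij}^2 .
\]
Indeed, the two brackets belong to $S^{1-n+\ep}$ and $S^{-n+\ep}$.

Localized energy estimates are known for $g_0$ \cite{MMTT,LM,Schlue}, and for small $A$ when $n=3$ \cite{TT} or $n=4$ \cite{LMTT}. Our proof of (H2) follows the plan of \cite{TT}. The multiplier is of the type used in \cite{MMTT,LM,Stogin}. The loss at the trapped set is quantified by the next lemma, versions of which appear in \cite{MMTT,To}.

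\begin{lem}\label{barrier}
Let $\Lambda\ge2$, and let $V$ be real with $V'(0)=0$ and $V''\simeq\Lambda^2$. If $\varphi$ is supported in a fixed bounded interval, then
$\Lambda\|\varphi\|_{L^2}\les\log\Lambda\,\|\varphi''+V\varphi\|_{L^2}$.
\end{lem}

\begin{proof}
Rescale so that $V''\simeq1$ and $\varphi(y)$ is supported in $|y|\les\Lambda^{1/2}$. Suppose that $G=\varphi''+V\varphi$ has norm $1$, and put $L=\log\Lambda$. We must show $\|\varphi\|_{L^2}\les L$.

Consider a half-line on which $V>0$, $|V'|\les V^{3/2}$ and $\int V^{-3/2}+V'^2V^{-5/2}\les1$. There the Liouville--Green approximation gives
\[
V^{1/4}|\varphi|+V^{-1/4}|\varphi'|\les\int V^{-1/4}|G| .
\]
If $V(0)\ge1$, this applies on the whole line, and $V\gtrsim\la y\ra^2$ gives the claim.

Otherwise let $[y_-,y_+]=\{V\le0\}$, with $y_\pm=0$ if this set is empty, and put $e=\la y_+\ra^{-1/3}$. For $y\ge y_++e$ we have $V\simeq y(y-y_+)$, so the bound applies with right side $O(L^{1/2})$. On $[y_+,y_++e]$ we have $V\les e^{-2}$, and Gronwall's inequality gives $e^{-1/2}|\varphi|+e^{1/2}|\varphi'|\les L^{1/2}$. The same holds on the left. So the norm of $\varphi$ outside $[y_-,y_+]$ is $O(L)$, and $|\varphi|^2+|\varphi\varphi'|\les L$ at $y_\pm$. Integration by parts now yields
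\[
\int_{y_-}^{y_+}|\varphi'|^2+|V||\varphi|^2\les L+\|\varphi\|_{L^2}.
\]
This suffices, since $|V|\gtrsim1$ at distance at least $1$ from $y_\pm$.
\end{proof}

We also use the red shift estimates of Dafermos and Rodnianski \cite{DR}; see also \cite{TT}. There is a stationary future directed causal vector field $\mathcal N$, supported in $r\le1+3d$, which is time-like for $|r-1|\le2d$ and whose energy current has divergence $\gtrsim|\pa u|^2$ there, modulo the term containing $\Box_gu$. Moreover, for $0\le l\le n$ and $u$ vanishing in the past,
\begin{equation}\label{red}
\|u\|_{H^{l+1}_{t,x}(r\le1+d)}\les\|Pu\|_{H^l_{t,x}(r\le1+2d)}+\|u\|_{H^{l+1}_{t,x}(1+d\le r\le1+2d)} .
\end{equation}
For $g_0$, this comes from commuting with $\pa_t$, $\Omega$ and the transversal null derivative near $r=1$, and from using $-r$ as a time function further inside. These estimates are nondegenerate, so they persist for small $A$.

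\subsection{Proof of (H2)}
Let $u=\Box_g^{-1}G$ with $G\in C^\infty_c$ real, and let $T_{\beta\gamma}$ be the energy-momentum tensor of $u$. For a vector field $\mathcal V$ and a function $h$, the current $T_{\beta\gamma}\mathcal V^\gamma+hu\pa_\beta u-\frac12u^2\pa_\beta h$ has divergence $G(\mathcal Vu+hu)+Q$, where
\[
Q=T_{\beta\gamma}\nabla^\beta\mathcal V^\gamma+h\,g^{-1}(du,du)-\tfrac12(\Box_gh)u^2 .
\]

\smallskip
\emph{Step 1: The multiplier for $g_0$.}
If $\mathcal V=f(r)\pa_{r^*}$ and $h=h_0:=\frac12r^{1-n}\pa_{r^*}(r^{n-1}f)$, then
\begin{equation}\label{Q0}
Q=f'(\pa_{r^*}u)^2+\frac fr\Big(1-\frac n2\mu\Big)|\ang u|^2-\frac12(\Box_{g_0}h_0)u^2 .
\end{equation}
The function $(1-\mu)/r$ is maximal at $r_1=(n-1)^{1/(n-2)}>r_p$. Let $0\le\chi_0\le1$ vanish on $(-\infty,-2]$ and equal $1$ on $[-1,\infty)$. For small $\de_3>0$, define
\[
h_0=\frac{n-1}2\,\chi_0(\de_3r^*)\sup_{s\ge r}\frac{1-\mu(s)}s,\qquad
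f=2r^{1-n}\int_{r_p}^r\frac{h_0(s)\,s^{n-1}}{1-\mu(s)}\,ds,
\]
with $h_0=0$ for $r\le1$. The function $h_0$ is $C^{1,1}$, and smooth away from $r_1$. We have
\[
f'=\frac{2h_0}{1-\mu}-\frac{n-1}rf .
\]
This is positive for $r\le r_p$, where $f\le0$. On $[r_p,r_1]$, the quotient $2rh_0/((n-1)(1-\mu))$ decreases from $2y$ to $1$, where $y=(r_p/r_1)^{n-1}$. So $f\le2y(1-y)\le1/2$ and $f'>0$ there. For $r\ge r_1$ we have $f=1-cr^{1-n}$ with $c>0$. Thus $f'\gtrsim r^{-n}$, and the second term in \eqref{Q0} is nonnegative and degenerates only at $r_p$.

For $r>r_1$,
\[
r^{n-1}(1-\mu)h_0'=-\tfrac{n-1}2\,r^{n-3}(1-\mu)\big(1-(n-1)\mu\big).
\]
The last three factors are nonnegative and nondecreasing, and it follows that $-\Box_{g_0}h_0\gtrsim r^{-n-1}$. For $r<r_1$, the function $\Box_{g_0}h_0$ vanishes except where $\chi_0'\neq0$, and $\int_1^{r_1}|\Box_{g_0}h_0|\,dr\les\de_3$.

Choose a smooth $0\le\zeta\le r^{-n}$ that vanishes for $r\le1+d$ and near $r_p$, and equals $r^{-n}$ where $r\ge1+2d$ and $|r-r_p|\ge d$. Our multiplier is
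\[
\mathcal V=C_0\pa_t+f\pa_{r^*}+\de_2\mathcal N,\qquad h=h_0-\de_1(1-\mu)\zeta,\qquad 1\gg\de_1\gg\de_2\gg\de_3 .
\]
The $\zeta$ term adds to $Q$ the expression
\[
\de_1\zeta\big((\pa_tu)^2-(\pa_{r^*}u)^2-(1-\mu)|\ang u|^2\big)+O(\de_1r^{-n-2})\,1_{r\ge1+d}\,u^2 .
\]
This gives control of $\pa_tu$, and then the cutoff error of $\de_2\mathcal N$ is absorbed. The negative zeroth order terms are absorbed by
\[
\sup_{s\le r\le r_1}u^2\les\int_s^{2r_1}(\pa_ru)^2dr+\int_{r_1}^{2r_1}u^2dr,
\]
used with $s=1+d$ for those of size $\de_1$ and with $s=1$ for that of size $\de_3$.

For large $C_0$, the field $\mathcal V$ is time-like on $r\ge1$. It is therefore time-like on $r\ge r_e$ for some $r_e\in(1-d,1)$, and we integrate over this region. Let $Q^{\tan}$ be the part of $1_IQ$ that is quadratic in $(\pa_tu,\Omega u)$. On each slice, we have shown that
\begin{equation}\label{bulk}
\int(Q-Q^{\tan})\gtrsim\int r^{-n}\big((\pa_ru)^2+1_{r\notin I}|\pa u|^2\big)+r^{-n-1}u^2 .
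\end{equation}

\smallskip
\emph{Step 2: The same multiplier for $g_A$.}
We choose $|A|$ small after all other constants. By \eqref{close}, $Q$ changes by $O(|A|)(r^{-n}|\pa u|^2+r^{-n-2}u^2)$. By \eqref{BL}, there are no products of radial and tangential derivatives on $I$. So \eqref{bulk} still holds.

Let $T$ be later than the support of $G$. Let $E$ be the integral of $|\pa u|^2+r^{-2}u^2$ over $\{t=T,\ r^*\ge-2/\de_3\}$. On that region $\pa_t$ is uniformly time-like, and outside it $h=0$. The flux through $r=r_e$ is nonnegative. The divergence theorem and Hardy's inequality give, for large $C_0$ and with $c>0$ independent of $C_0$,
\begin{equation}\label{div}
cC_0E+\int_{t\le T}Q\le\Big|\int G(\mathcal Vu+hu)\Big| .
\end{equation}
Let $v=\eta(t)u$, where $\eta=1$ for $t\le T$ and $\eta=0$ for $t\ge T+d$. By the local in time energy estimate, the integrals of $|\pa^{\le1}v|^2$ and $|\Box_gv|^2$ over $\{t\ge T,\ r\in I\}$ are $O(E)$, independently of $C_0$.

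\smallskip
\emph{Step 3: The trapped region.}
Take the Fourier transform of $v$ in $t$, with dual variable $\xi$. For each $\xi$ the operator $\mathcal L$ is elliptic on the sphere. So there is an orthonormal basis, independent of $r$, of joint eigenfunctions of all $W(r)$. Fix one of them, let $\ell$ be its Dirichlet integral, and set $\Lambda^2=\xi^2+\ell$. We again write $W(r)$ for the eigenvalue and $v(r)$ for the coefficient of $v$. In $C^2(I)$,
\[
V:=\frac{\Delta W}{D^2}=\xi^2-\ell\,\frac{1-\mu}{r^2}+O(|A|\Lambda^2).
\]
According to whether $|V(r_p)|$ exceeds a small fixed multiple of $\Lambda^2$ or not, one of the following holds for small $d$ and $|A|$.
\begin{itemize}
\item[(a)] $|V|\gtrsim\Lambda^2$ on $I$.
\item[(b)] $\xi^2\simeq\ell\simeq\Lambda^2$, $V''\simeq\Lambda^2$ on $I$, and $V'(r_\star)=0$ for some $r_\star=r_p+O(|A|)$.
\end{itemize}

For a multiplier $b(r)\pa_r+h(r)$, this mode contributes to $\int Q$ the integral in $r$ of
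\begin{equation}\label{mode}
\big(\tfrac12(\Delta b'-b\Delta')+h\Delta\big)|v'|^2+Z|v|^2-\tfrac12(\Delta h')'|v|^2,\qquad Z=\tfrac12(bW)'-hW .
\end{equation}
If $b,h\in C_c^\infty(I)$, that integral equals $-\mathrm{Re}\int((\Delta v')'+Wv)(b\bar v'+h\bar v)\,dr$. The middle term of \eqref{mode} corresponds to $Q^{\tan}$. For the multiplier of Step 1, where $b=(1-\mu)f$, we have
\[
Z\ge c\Lambda^21_{|r-r_p|\ge d}-C|A|\Lambda^2 .
\]
To remove the negative term, note that the pair
\[
\tilde b=\frac{\Delta}D\tilde f,\qquad \tilde h=\frac\Delta{2D^2}(D\tilde f)'-\frac\Delta D\tilde\zeta
\qquad\text{has}\qquad \tilde Z=D\big(\tfrac12\tilde fV'+\tilde\zeta V\big).
\]
In case (a), take $\tilde f=f$ and $\tilde\zeta=\de_1\zeta+C|A|\operatorname{sgn}V$ with $C$ large. In case (b), take $\tilde f=f-f(r_\star)$ and $\tilde\zeta=\de_1\zeta$, and recall that $\zeta=0$ near $r_p$. In both cases $\tilde Z\ge0$ on $I$, and $(\tilde b-b,\tilde h-h)=O(|A|)$ in $C^2$.

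Let $\chi\in C_c^\infty(I)$ equal $1$ for $|r-r_p|\le2d$. We add the identity for the multiplier $\chi(\tilde b-b)\pa_r+\chi(\tilde h-h)$ and sum over the modes. With $L^2$ norms over $\{r\in I\}$, this gives
\[
\int Q^{\tan}[v]\ge c\big\|1_{|r-r_p|\ge d}(\pa_tv,\Omega v)\big\|^2-C|A|\big(\|\pa_r^{\le1}v\|^2+\|\Box_gv\|^2\big).
\]
Together with \eqref{bulk} and \eqref{div}, and for $C_0$ large, we obtain
\begin{multline}\label{deg}
E+\int_{t\le T,\ r\ge r_e}r^{-n}\big((\pa_ru)^2+1_{|r-r_p|\ge d}|\pa u|^2\big)+r^{-n-1}u^2\\
\les\Big|\int G(\mathcal Vu+hu)\Big|+\|G\|_{L^2}^2 .
\end{multline}

\smallskip
\emph{Step 4: Conclusion.}
We claim that
\begin{equation}\label{eps}
\|\la D_t\ra^{-\ep}\pa(\chi v)\|_{L^2}\les\|\Box_g(\chi v)\|_{L^2}+\|\pa_r^{\le1}(\chi v)\|_{L^2}.
\end{equation}
In case (a), pair the radial equation with $\chi\bar v$. In case (b), the substitution $dy=D\,dr/\Delta$, $\varphi=D^{1/2}\chi v$ turns the radial operator into a multiple of $\pa_y^2+V+O(1)$, and Lemma \ref{barrier} applies.

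The square of the right side of \eqref{eps} is bounded by $\|G\|^2_{L^2}$ plus the left side of \eqref{deg}. We apply the Cauchy--Schwarz inequality on the right of \eqref{deg} and let $T\to\infty$. With \eqref{red} for $l=0$, this gives
\[
\|\la D_t\ra^{-\ep}u\|_{H^1_{t,x}(|x|\le R)}\les\|\la D_t\ra^{\ep}G\|_{L^2}.
\]
Apply this to $(1+\pa_t)^{-2\ep}\pa_t^{\le l}u$; the operator $(1+\pa_t)^{-2\ep}$ is a convolution with an integrable kernel supported in $t\ge0$. Elliptic estimates recover all derivatives of order $l+1$ in $r\ge1+d$, where $\pa_t$ is time-like. Estimate \eqref{red} recovers them in $r\le1+d$. This proves (H2). \qed

\section{Weighted Strichartz estimates}

Assume (H1). Multiply the coefficients $a_Y^\beta$ by a radial cutoff that vanishes for $|x|\le R$ and equals $1$ for $|x|\ge2R$. This defines an operator $\tP=\Box+\mathcal R$ on $\R^{1+n}$. We fix $R$ so large that the smallness conditions below hold.

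For $R_1\ge5R$ and suitable large $C$ and $t_0$, the set
\[
\CC=\Big\{t\ge t_0,\quad t-t_0\ge\int_{R_1}^{|x|}(1+Cs^{-3/2})^{-1}ds\Big\}
\]
lies in $\{t\ge|x|+10\}$, and its boundary is space-like for $P$, $\tP$ and $\Box$. Here we use that $\Omega$ annihilates radial functions. Thus $P^{-1}$, $\tP^{-1}$ and $\Box^{-1}$ preserve support in $\CC$. We put $\rho=(t^2-|x|^2)^{1/2}$.

Let $q_0=\frac{2(n+1)}{n-1}$ and $\frac{2n}{n-1}<q<q_0$, and set
\[
\kappa=\frac12-\frac1q,\qquad\theta=1-(n+1)\kappa,\qquad\alpha=2n\kappa-1 .
\]
Then $\frac1q=\frac\theta2+\frac{1-\theta}{q_0}$, $0<\alpha<1-\theta$ and $\alpha+2\theta=\frac2q$. For small $\de>0$, define
\begin{align*}
\|u\|_{X_1}&=\|\rho^{\alpha-\de}u\|_{L^q_{t,x}}+\|\rho^{-\theta-\de}\Gamma u\|_{L^q_{t,x}},\\
\|F\|_{N_1}&=\|\rho^{\alpha+2\theta+\de}F\|_{L^{q'}_{t,x}}+\|\rho^{\theta+\de}\Gamma F\|_{L^{q'}_{t,x}} .
\end{align*}
For $0<s<1$ and a fixed large radius $R_2$, we also use the local norm
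\[
\|v\|_{\HH^s}=\|v\|_{L^2H^s(|x|\le R_2)}+\|\pa_tv\|_{L^2H^{s-1}(|x|\le R_2)},
\]
which dominates the $H^s_{t,x}$ norm there. A function is called \emph{localized} if it is supported in $|x|\le R_2-1$. It suffices to prove the linear estimates below for smooth sources of compact support.

The main result of this section is the following.

\begin{thm}\label{far}
Let $w=\tP^{-1}(F+G)$, where $F$ and $G$ are supported in $\CC$ and $G$ is localized. Then
\[
\|w\|_{X_1}\les\|F\|_{N_1}+\|tG\|_{\HH^{1/2}} .
\]
\end{thm}

\subsection{Known estimates}
The theorem of Georgiev, Lindblad and Sogge \cite{GLS} states that for $F$ supported in $\{t\ge|x|+1\}$ and any $\de,\de'>0$,
\begin{equation}\label{gls}
\|\rho^{\alpha-\de}\Box^{-1}F\|_{L^q_{t,x}}\les\|\rho^{2/q+\de'}F\|_{L^{q'}_{t,x}} .
\end{equation}

Next we recall the results of Metcalfe and Tataru \cite{MT} for small asymptotically flat perturbations of $\Box$; see also \cite[Section 4]{MW}. With the homogeneous Littlewood--Paley projections $\dot S_i$, let
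\[
\|v\|^2_{\XX^s}=\sum_{i\in\mathbb Z}2^{2is}\sup_{L\ge2^{-i}}L^{-1}\|\dot S_iv\|^2_{L^2_{t,x}(|x|\le L)} .
\]
For $0<s<1$, write $\|v\|_{\mathcal Z^s}=\|\pa v\|_{L^\infty\dot H^{s-1}\cap\XX^{s-1}}$ and $\mathcal Y^s=(\XX^{1-s})'$. For $v$ vanishing in the past,
\begin{equation}\label{mt}
\begin{split}
\|v\|_{\mathcal Z^s}&\les\|\tP v\|_{L^1\dot H^{s-1}+\mathcal Y^s},\\
\|v\|_{\mathcal Z^{1/2}}+\|v\|_{L^{q_0}_{t,x}}&\les\|\tP v\|_{L^1\dot H^{-1/2}+\mathcal Y^{1/2}+L^{q_0'}_{t,x}} .
\end{split}
\end{equation}
If $b$ and $c$ are bounded in $S^{-3/2}$ and $S^{-5/2}$ and are supported in $|x|\ge R$, then
\begin{equation}\label{lower}
\|b\,\pa v+cv\|_{\mathcal Y^s}\les R^{-1/2}\|v\|_{\mathcal Z^s}.
\end{equation}
The definition of $\XX^s$ and the Hardy inequality of \cite{MT} give
\begin{equation}\label{embed}
\|\la x\ra^{-1/2-\ep}\pa v\|_{L^2H^{s-1}}+\|\la x\ra^{-1/2-s}v\|_{L^2_{t,x}}+\|v\|_{\HH^s}\les\|v\|_{\mathcal Z^s}.
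\end{equation}
By duality, $\|G\|_{\mathcal Y^s}\les\|G\|_{L^2H^{s-1}}$ for localized $G$. We only use $1/2\le s\le3/4$.

\subsection{Commuting with vector fields}

\begin{lem}\label{vf}
Let $w$ be as in Theorem \ref{far}, let $\mathbf Z$ be either $\Gamma$ or $\pa^{\le k}$, and let $\frac12\le s\le\frac12+\frac\theta4$. Then
\begin{multline}\label{vfest}
\|\rho^{-\theta-\de}\mathbf Zw\|_{L^q_{t,x}}+\|\mathbf Zw\|_{\mathcal Z^{1/2}}+\|\mathbf Zw\|_{\HH^s\cap L^\infty\dot H^s}\\
\les\|\rho^{\theta+\de}\mathbf ZF\|_{L^{q'}_{t,x}}+\|\mathbf ZG\|_{L^2H^{s-1}} .
\end{multline}
The same is true with $\Box$ in place of $\tP$.
\end{lem}

For $\mathbf Z=\Gamma$, the left side controls $\|t\pa w\|_{\HH^s}$, and the last term is $\les\|tG\|_{\HH^s}$.

\begin{proof}
Where $|x|\le t/2$, we have $t\pa\in S^0\Gamma$ and hence $t\Omega\in S^1\Gamma$. Where $|x|\ge t/3$, we have $t\in S^1$. A partition of unity in $|x|/t$ therefore gives
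\begin{equation}\label{tY}
t\,\pa Yw\in S^1\pa\Gamma w+S^0\Gamma w .
\end{equation}
In $[\mathcal R,\Gamma]w$, the only terms that grow in $t$ are $t(\nabla a_Y^\beta)\pa_\beta Yw$, which come from the boosts. We apply \eqref{tY} to them. All other terms belong to $S^{-\sigma}\pa\Gamma w$. The commutator of $\Box$ with the scaling field is $2\Box=2\tP-2\mathcal R$. Hence $\mathbf w=\Gamma w$ solves a system
\[
\tP\mathbf w-b\,\pa\mathbf w-c\,\mathbf w=\mathbf F,
\]
with matrices $b,c$ as in \eqref{lower}, where the entries of $\mathbf F$ are constant linear combinations of $\Gamma(F+G)$. The same holds for $\pa^{\le k}$. By \eqref{lower}, the estimates \eqref{mt} are valid for this system when $R$ is large.

The fractional Hardy inequality on the unit ball, rescaled, reads
\[
\|(t-|x|)^{-1/2+\ep}\varphi\|_{L^2(|x|\le t)}\les t^\ep\|\varphi\|_{\dot H^{1/2}} .
\]
So $\|\rho^{-1-\de}v\|_{L^2(\CC)}\les\|v\|_{L^\infty\dot H^{1/2}}$, and H\"older's inequality gives
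\[
\|\rho^{-\theta-\de}v\|_{L^q(\CC)}\les\|v\|_{L^\infty\dot H^{1/2}}+\|v\|_{L^{q_0}_{t,x}} .
\]
By duality, and since $\rho\ge t^{1/2}$, we also have $\|\mathbf F\|_{L^1(\dot H^{-1/2}\cap L^2)}\les\|\rho^{1+\de}\mathbf F\|_{L^2}$ for $\mathbf F$ supported in $\CC$.

The solution operator of the system thus maps $L^{q_0'}(\CC)$ to $\mathcal Z^{1/2}\cap L^{q_0}$, and $\rho^{-1-\de}L^2(\CC)$ to $\mathcal Z^{1/2}\cap\mathcal Z^{3/4}\cap L^{q_0}$. Using \eqref{embed} and complex interpolation, we get \eqref{vfest} for $G=0$. For $F=0$, place $\mathbf ZG$ in $\mathcal Y^{1/2}\cap\mathcal Y^s$.
\end{proof}

\subsection{Proof of Theorem \ref{far}}
Normalize the right side to be $1$. By Lemma \ref{vf}, only $\|\rho^{\alpha-\de}w\|_{L^q}$ remains to be bounded. Write
\[
w=\Box^{-1}F+w_1,\qquad\Box w_1=H:=G-\mathcal Rw .
\]
The first term is controlled by \eqref{gls}. Lemma \ref{vf}, for $\tP$ and for $\Box$, gives
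\begin{equation}\label{w1}
\|\Gamma w_1\|_{L^\infty\dot H^{1/2}}+\|\rho^{-\theta-\de}\Gamma w_1\|_{L^q}\les1 .
\end{equation}
From \eqref{tY}, \eqref{embed} and (H1), we obtain the gain of one power of $t$ in the error:
\begin{equation}\label{err}
\|\la x\ra^m\,tH\|_{L^2H^{-1/2}}\les1\qquad\text{for every }m<\iota+\tfrac12 .
\end{equation}
Fix a radial $\phi\in C_c^\infty(|x|<1/2)$ with integral $1$.

\smallskip
\emph{Low frequencies.}
Since $\kappa<1/(n+1)$, we can choose $m$ with $(n-1)\kappa<m<\min(n\kappa,\iota+\frac12)$. By H\"older's inequality and \eqref{err},
\[
\|t^{2/q+\de'}\phi*H\|_{L^{q'}(t\simeq T)}\les T^{-2\kappa+\de'}\|\la x\ra^{-m}\|_{L^{1/\kappa}(|x|\le t\simeq T)}\les T^{(n-1)\kappa-m+\de'} .
\]
This is summable over dyadic $T$ when $\de'$ is small. So \eqref{gls} yields $\|\rho^{\alpha-\de}\phi*w_1\|_{L^q}\les1$.

\smallskip
\emph{High frequencies in $|x|\le t/2$.}
Here $|w_1-\phi*w_1|$ is bounded by an average of $|\nabla w_1|\les t^{-1}|\Gamma w_1|$ over a unit ball. Since $\rho\simeq t$ and $\alpha-1<-\theta$, the desired bound follows from \eqref{w1}.

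\smallskip
\emph{High frequencies in $|x|\ge t/2$.}
Let $\phi_\lambda=\lambda^n\phi(\lambda\,\cdot)$. Then $w_1-\phi*w_1$ is the sum over dyadic $\lambda\ge1$ of $v_\lambda=(\phi_{2\lambda}-\phi_\lambda)*w_1$. We claim that
\begin{align}
\|(\lambda^{-1}\nabla)^{\le1}\Omega^{\le1}v_\lambda(t)\|_{L^2}&\les\lambda^{-1/2},\label{hi1}\\
\|\la t-|x|\ra(\lambda^{-1}\nabla)^{\le1}\Omega^{\le\iota}v_\lambda(t)\|_{L^2}&\les t^{2\ep}\lambda^{\iota-1/2}.\label{hi2}
\end{align}
The convolutions commute with $\Omega$, so \eqref{hi1} follows from \eqref{w1}.

For \eqref{hi2}, note that the moments of $\phi_2-\phi$ of order at most one vanish. Hence $(\lambda^{-1}\nabla)^{\le1}\Omega^{\le\iota}v_\lambda$ is a finite sum of terms $\lambda^{-1}\pa_iv$, where $v=\tilde\phi_\lambda*\Omega^{\le\iota}w_1$ and $\tilde\phi\in C_c^\infty(|x|<1)$ has mean zero. By \eqref{w1}, $\|v(t)\|_{L^2}\les\lambda^{-1/2}$. Since $\Omega\in S^1\nabla$, and $|x|\le t$ on the support of $H$, \eqref{err} gives
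\[
\|\la x\ra^{1/2+\ep}\,t\,\Box v\|_{L^2(t\le T)}\les T^{2\ep}\lambda^{\iota+1/2}.
\]
Writing the vector fields in divergence form, we see that each $\Gamma v$ is a multiple of $v$ plus a sum of terms $\pa\Box^{-1}(c\,\Box v)$, where $c$ is $1$, $t$ or some $x_i$. The flat localized energy estimate $\|\pa\Box^{-1}F\|_{L^\infty L^2}\les\|\la x\ra^{1/2+\ep}F\|_{L^2_{t,x}}$ now shows that $\|\Gamma v(t)\|_{L^2}\les t^{2\ep}\lambda^{\iota+1/2}$. This proves \eqref{hi2}.

Consider the shell $\Sigma=\{|x|\ge t/2,\ U\le t-|x|\le2U\}$ with $1\le U\le t$. Let $M_i$ be the $L^2$ norm of $(\lambda^{-1}\nabla)^{\le1}\Omega^{\le i}v_\lambda(t)$ over a unit neighborhood of $\Sigma$. We use the Gagliardo--Nirenberg inequality on $\mathbb S^{n-1}$, with exponent $\beta=(n-1)\kappa<1$, and then the Sobolev inequality in the radial variable. This gives
\[
\|v_\lambda(t)\|_{L^q(\Sigma)}\les t^{-\beta}\lambda^\kappa M_1^\beta M_0^{1-\beta}.
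\]
If $n\ge4$, then \eqref{hi1} and \eqref{hi2} give $M_0\le M_1\les t^{2\ep}U^{-\alpha/2}\lambda^{(\alpha-1)/2}$, and we have $\kappa+\frac{\alpha-1}2=-\theta$. If $n=3$, they give $M_1^\beta M_0^{1-\beta}\les t^{2\ep}U^{\beta-1}\lambda^{-1/2}$, and $1-\beta\ge\alpha/2$ because $\kappa<1/4$. In both cases, since $\frac\alpha2-\beta=-\frac1q$, there is $c>0$ such that
\[
\|\rho^{\alpha-\de}v_\lambda(t)\|_{L^q(\Sigma)}\les t^{-1/q-\de/2+2\ep}\,U^{-\de/2}\lambda^{-c}.
\]
We take $\ep<\de/4$, sum over dyadic $U$ and $\lambda$, and take the $L^q$ norm in $t$. \qed

\section{The Strauss conjecture on black hole backgrounds}

By Proposition \ref{prop-le}, Theorem \ref{meta} is contained in the following result.

\begin{thm}\label{main}
Let $n\ge3$, and let $g$ satisfy {\rm(H1)} and {\rm(H2)}. Let $p>p_c$, assume \eqref{key} and \eqref{smooth}, and let $\nu>k+\frac12$ and $R_0>0$. There is $\varepsilon_0>0$ such that \eqref{nlw} has a global solution whenever the data are supported in $|x|\le R_0$ and
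\[
\|u_0\|_{H^\nu}+\|u_1\|_{H^{\nu-1}}=\varepsilon\le\varepsilon_0 .
\]
After the initial time is translated to $t_0$, the solution is supported in $\CC$ and satisfies
\[
\|\rho^{\alpha-\de}u\|_{L^q_{t,x}}+\|\rho^{-\theta-\de}\Gamma u\|_{L^q_{t,x}}+\|\rho^{-\theta-\de}\pa^{\le k}u\|_{L^q_{t,x}}\les\varepsilon .
\]
Here $q=p+1$ if $p<1+\frac4{n-1}$, and otherwise $q$ is a fixed exponent close to $q_0$. The number $\de>0$ is small and fixed.
\end{thm}

\subsection{Setting}
We may assume that $k\le n$. We take $R_1\ge R_0$, prescribe the data at $t=t_0$, and take $R_2$ much larger than $R_1$. With all norms over the part of the space-time in $\CC$, let
\[
\|u\|_X=\|u\|_{X_1}+\|\rho^{-\theta-\de}\pa^{\le k}u\|_{L^q},\qquad
\|F\|_N=\|F\|_{N_1}+\|\rho^{\theta+\de}\pa^{\le k}F\|_{L^{q'}} .
\]
Since $q'<n$, Hardy's inequality in $|x|\le t/2$ gives
\begin{equation}\label{hardy}
\|\rho^{\theta+\de}\,t\la x\ra^{-1}F\|_{L^{q'}}\les\|F\|_{N_1}.
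\end{equation}
Consequently, multiplication by a time-independent function in $S^0$ is bounded on $N$.

We shall use the local in time Strichartz estimates for smooth metrics \cite{Kap,MSS}. Interpolate the estimate for $q_0$ with the energy estimates at the levels $L^2$ and $H^1$, and commute with $\pa^{\le l}$. On time intervals of bounded length, and for $|s-\frac12|\le\frac\theta2$, we obtain
\begin{equation}\label{loc}
\|\pa^{\le l}v\|_{L^q_{t,x}\cap L^\infty H^s}+\|\pa_t\pa^{\le l}v\|_{L^\infty H^{s-1}}
\les\|\text{data}\|_{H^{s+l}\times H^{s+l-1}}+\|\pa^{\le l}Pv\|_{L^{q'}_{t,x}} .
\end{equation}
The initial values of the time derivatives are bounded using the equation and the fact that functions in $W^{1,q'}_{t,x}$ have traces in $H^{\theta-1/2}$. When $l=0$, the source may instead be measured in $L^1H^{s-1}$. The boundary plays no role in \eqref{loc}, since we may extend the metric, data and source across it without changing $v$. We fix a partition of unity $\eta_j(t)=\eta_0(t-j)$ with $\eta_0\in C_c^\infty(-1,1)$.

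The vector fields give local decay for $\pa w$ rather than for $w$. For this reason we pass between $P$ and $\tP$ with an operator that preserves constants. Let $\psi(x)$ vanish for $|x|\le2R$ and equal $1$ for $|x|\ge3R$. Let $\bar v(t)$ be the mean of $v(t,\cdot)$ against a smooth probability density supported in $3R<|x|<4R$, and put
\[
\E v=\psi v+(1-\psi)\bar v .
\]
Then
\begin{equation}\label{glue}
\tP\E v=\E Pv+\K v,\qquad\K v=[P,\psi](v-\bar v)+(1-\psi)\big(\tP\bar v-\overline{Pv}\big).
\end{equation}
The same identity holds with $P$ and $\tP$ exchanged, and we also call that error $\K$. In the last bracket the terms $\pa_t^2\bar v$ cancel, and after an integration by parts only integrals of $\pa v$ against test functions remain. Thus $\K$ is localized, and Poincar\'e's inequality gives
\begin{equation}\label{K}
\|\eta_j\pa^{\le l}\K v\|_{\HH^s}\les\sum_{|i-j|\le1}\|\eta_i\pa^{\le l}\pa v\|_{\HH^s} .
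\end{equation}

\subsection{Main estimate}
We first add a time weight to (H2). The argument is a time-dependent version of the resolvent identity of Vodev \cite{Vodev}.

\begin{lem}\label{weight}
Let $\frac12\le s'<s\le\frac12+\frac\theta4$, and let $z=P^{-1}G$, where $G$ is localized and supported in $\CC$. Then
\[
\|\pa^{\le k}z\|_{\HH^{s'}}\les\|\pa^{\le k-1}G\|_{\HH^s},\qquad\|t\pa z\|_{\HH^{s'}}\les\|tG\|_{\HH^s}.
\]
\end{lem}

\begin{proof}
The first bound follows by interpolating in (H2) and using the equation for the highest time derivative. By causality, it also holds with the left side restricted to $t\le T$ and the right side to $t\le T+1$.

For the second bound, let $\|tG\|_{\HH^s}=1$. By \eqref{glue}, $\tP\E z=G_1:=\E G+\K z$. Put
\[
w_j=\tP^{-1}(\eta_jG_1),\qquad y=\sum_j(t-j)w_j .
\]
For $\frac12\le s_1<s$, a time translate of Lemma \ref{vf} shows that
\[
\|\pa((t-j)w_j)\|_{\HH^{s_1}}\les\|\eta_jG_1\|_{\HH^{s_1}} .
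\]
Since $\sum w_j=\E z$, we have $\tP y=[\tP,t]\E z+\sum(t-j)\eta_jG_1$. Therefore
\[
P(tz-\E y)=tG+\big([P,t]z-\E[\tP,t]\E z\big)-\E\sum_j(t-j)\eta_jG_1-\K y .
\]
Every term on the right is localized, and the second is $O(1)$ in $\HH^{s_1}$ by the first bound with $k=1$. We apply that bound to $tz-\E y$ and use \eqref{K}. For $\frac12\le s_2<s_1$, we get
\begin{equation}\label{iter}
\|t\pa z\|_{\HH^{s_2}(t\le T)}\les1+\sum_{j\le T+C}\|\eta_j\pa z\|_{\HH^{s_1}} .
\end{equation}

We use \eqref{iter} three times, lowering the regularity index slightly each time and applying the Cauchy--Schwarz inequality on dyadic blocks of $j$. At first the sum is $O(T^{1/2})$, by the unweighted bound. Then \eqref{iter} shows that at the next index it is $O(\log T)$. At the one after that it is $O(1)$, and the third application proves the lemma.
\end{proof}

\begin{lem}\label{lem-key}
Let $Pu=F$ for $t\ge t_0$, where $F$ is supported in $\CC$ and the data $(u_0,u_1)$ are supported in $|x|\le R_0$. Then
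\[
\|u\|_X\les\|u_0\|_{H^\nu}+\|u_1\|_{H^{\nu-1}}+\|F\|_N .
\]
\end{lem}

\begin{proof}
Normalize the right side to be $1$, and fix $\frac12<s'<s\le\min(\frac12+\frac\theta4,\nu-k)$. On $[t_0,t_0+2]$ we use \eqref{loc}. After multiplying $u$ and $F$ by a cutoff in time, we may assume that $u=P^{-1}(F+G_0)$, where $G_0$ is localized and $\|G_0\|_*\les1$. Here
\[
\|G\|_*=\|tG\|_{\HH^s}+\|\pa^{\le k-1}G\|_{\HH^s}.
\]
We split $u$ into three parts.

\smallskip
\emph{The source near infinity.}
Let $w=\tP^{-1}(\psi F)$. By \eqref{hardy}, Theorem \ref{far}, Lemma \ref{vf} and \eqref{K}, we have $\|w\|_X+\|\K w\|_*\les1$. Since $w-\E w=(1-\psi)(w-\bar w)$, Poincar\'e's inequality gives $\|\E w\|_X\les1$. Moreover $P\E w=\E(\psi F)+\K w$.

\smallskip
\emph{The source in the compact region.}
The function $F_1=F-\E(\psi F)$ is supported in $|x|\le3R$. By \eqref{hardy},
\[
\|t\pa^{\le1}F_1\|_{L^{q'}}+\|\pa^{\le k}F_1\|_{L^{q'}}\les1 .
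\]
Let $\chi_j(t)$ be translates of a cutoff, equal to $1$ for $t\le j+1$ and to $0$ for $t\ge j+2$, and put $y=\sum_j\chi_jP^{-1}(\eta_jF_1)$. Then
\[
Py=F_1+G_1,\qquad G_1=\sum_j[P,\chi_j]P^{-1}(\eta_jF_1).
\]
Both $y$ and $G_1$ are localized, by finite speed of propagation. We apply \eqref{loc} to each term and sum, using $q'\le2\le q$. As $\alpha<1$, this gives
\[
\|y\|_X\les\|t\pa^{\le1}y\|_{L^q}+\|\pa^{\le k}y\|_{L^q}\les1,\qquad\|G_1\|_*\les1 .
\]

\smallskip
\emph{The remainder.}
The function $z=u-\E w-y$ solves $Pz=G:=G_0-\K w-G_1$, where $G$ is localized and $\|G\|_*\les1$. By Lemma \ref{weight},
\begin{equation}\label{z}
\|t\pa z\|_{\HH^{s'}}+\|\pa^{\le k}z\|_{\HH^{s'}}\les1 .
\end{equation}
Hence Theorem \ref{far} and Lemma \ref{vf} apply to $\tP\E z=\E G+\K z$, and $\|\E z\|_X\les1$.

Let $\chi(x)$ equal $1$ for $|x|\le4R$ and vanish for $|x|\ge5R$. Let $v$ be $\chi t\pa z$ or $\chi\pa^{\le k}z$. By \eqref{z}, both $Pv$ and $\pa^{\le1}v$ are $O(1)$ in $L^2H^{s'-1}$. Applying \eqref{loc} with $l=0$ to each $\eta_jv$ and summing, we find that $\|v\|_{L^q}\les1$. Poincar\'e's inequality now shows that $z-\E z=(1-\psi)(z-\bar z)$ is $O(1)$ in $X$.
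\end{proof}

\subsection{The Strauss conjecture}
We first choose the exponents. Let $\tilde q=(p-1)/(2\kappa)$. We claim that $q$ and $\de$ can be chosen so that
\begin{equation}\label{pot}
\big\|\rho^{2\theta+2\de}|u|^{p-1}\big\|_{L^{1/(2\kappa)}}=\big\|\rho^{\frac{2\theta+2\de}{p-1}}u\big\|^{p-1}_{L^{\tilde q}}\les\|u\|_X^{p-1}.
\end{equation}

If $p<1+\frac4{n-1}$, take $q=p+1<q_0$, so that $\tilde q=q$. A computation gives
\[
(p-1)\alpha-2\theta=\frac{(n-1)p^2-(n+1)p-2}{p+1},
\]
which is positive precisely because $p>p_c$. In particular $\alpha>0$, so $q>\frac{2n}{n-1}$, and \eqref{pot} holds for small $\de$.

If $p\ge1+\frac4{n-1}$, then \eqref{smooth} allows us to fix $q_*<\infty$ with
\[
\frac1{q_0}-\frac k{n+1}<\frac1{q_*}<\frac2{(p-1)(n+1)} .
\]
For $q$ close to $q_0$, Sobolev embedding on unit cubes gives $\|\rho^{-\theta-\de}u\|_{L^{q_*}}\les\|u\|_X$. Also $\frac1{\tilde q}=\frac\gamma q+\frac{1-\gamma}{q_*}$, where $\gamma\le1$ stays bounded away from $0$ as $q\to q_0$. By H\"older's inequality, the $X$ norm controls the $L^{\tilde q}$ norm with weight $\rho^{\gamma\alpha-(1-\gamma)\theta-\de}$. As $q\to q_0$, we have $\theta\to0$ and $\alpha\to\frac{n-1}{n+1}$. So \eqref{pot} holds for $q$ close to $q_0$ and $\de$ small.

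Now set $u^{(0)}=0$, and let $u^{(j+1)}$ solve $Pu^{(j+1)}=|g^{00}|^{-1}F_p(u^{(j)})$ with the given data.

\smallskip
\emph{Boundedness.}
We have $\frac1{q'}=\frac1q+2\kappa$ and $|\Gamma F_p(u)|\les|u|^{p-1}|\Gamma u|$. On each cell of unit size, \eqref{key} and the Gagliardo--Nirenberg inequalities give
\[
\|F_p(u)\|_{W^{k,q'}}\les\|u\|_{L^{\tilde q}}^{p-1}\|u\|_{W^{k,q}},
\]
and $\rho$ is comparable to a constant there. Each weight in $N$ is $\rho^{2\theta+2\de}$ times the corresponding weight in $X$. H\"older's inequality and \eqref{pot} therefore yield $\|F_p(u)\|_N\les\|u\|_X^p$. By Lemma \ref{lem-key},
\[
\|u^{(j+1)}\|_X\le C_1\varepsilon+C_1\|u^{(j)}\|_X^p .
\]
For small $\varepsilon$, induction shows that $\|u^{(j)}\|_X\le2C_1\varepsilon$ for all $j$.

\smallskip
\emph{Convergence.}
Iterating \eqref{loc} over unit time intervals, we find $C_2$ such that
\[
\|e^{-C_2t}P^{-1}F\|_{L^q}\les\|e^{-C_2t}F\|_{L^{q'}} .
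\]
With \eqref{key} and \eqref{pot}, this gives
\[
\|e^{-C_2t}(u^{(j+1)}-u^{(j)})\|_{L^q}\les\varepsilon^{p-1}\|e^{-C_2t}(u^{(j)}-u^{(j-1)})\|_{L^q}.
\]
For small $\varepsilon$, the sequence thus converges in $L^q$ on bounded time intervals to a function $u$, and $F_p(u^{(j)})\to F_p(u)$ in $L^{q'}$ on such intervals. The limit solves \eqref{nlw}, and $\|u\|_X\le2C_1\varepsilon$ by weak lower semicontinuity. This proves Theorem \ref{main}. \qed

\begin{rem}
When $n=3$, the proof of Lemma \ref{lem-key} also bounds $\|u\|_{L^\infty}$. Indeed, $w$ and $\E z$ are bounded in $L^\infty(\dot H^{s'}\cap\dot H^{s'+1})$ by Lemma \ref{vf}, and $y$ and $\chi z$ are bounded in $L^\infty H^{s'+1}$ by \eqref{loc}. In this case \eqref{key} is needed only for small $|u|$, as in \cite{LMSTW}.
\end{rem}

\end{document}
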